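\documentclass[a4paper]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\CF}{\mathit{CF}}
\newcommand{\SC}{\mathit{SC}}
\newcommand{\SH}{\mathit{SH}}
\newcommand{\GH}{\mathrm{GH}}
\newcommand{\can}{\mathrm{can}}

\begin{document}

\title{\textbf{Lagrangian capacity and action windows in equivariant Floer cohomology}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Faisal and Li that the minimal symplectic area of a closed oriented aspherical Spin Lagrangian in a Liouville domain with vanishing first Chern class is at most $1/d$ times the $d$-th Gutt--Hutchings capacity. This inequality implies the Cieliebak--Mohnke conjecture on ellipsoids. The proof is a Lusternik--Schnirelmann argument in Hamiltonian Floer theory on exact manifolds. It uses no holomorphic discs, virtual perturbations or chain level string topology.
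\end{abstract}

\section{Introduction}

\subsection{Background}

Let $(X,\lambda)$ be a Liouville domain of dimension $2n$, and put $\omega=d\lambda$. The minimal symplectic area of a closed Lagrangian submanifold $L\subset X$ is
\[
A_{\min}(L):=\inf\{\omega(A)\mid A\in\pi_2(X,L),\ \omega(A)>0\}\in[0,\infty].
\]

\begin{definition}[\cite{cm,fl}]
The Lagrangian capacity $C^{\mathrm{CM}}(X)$ is the supremum of $A_{\min}(L)$ over Lagrangian tori $L\subset X$. The supremum over closed oriented aspherical Spin Lagrangians is denoted by $C^{\mathrm{AL}}(X)$.
\end{definition}

Much of the work on these capacities was prompted by the following conjecture, which is now a theorem.

\begin{conjecture}[\cite{cm}, Conjecture 1.5]\label{conj}
The ellipsoid $\{z\in\mathbb{C}^n\mid\sum_i\pi|z_i|^2/a_i\leq1\}$ has Lagrangian capacity $(1/a_1+\cdots+1/a_n)^{-1}$.
\end{conjecture}

A product torus gives the lower bound, so the problem is to bound $A_{\min}(L)$ from above. The earlier work closest to this paper is as follows.

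\begin{itemize}
\item Viterbo \cite{v90} related the Ekeland--Hofer capacities to a version of the Lagrangian capacity. Cieliebak--Mohnke \cite{cm} computed $C^{\mathrm{CM}}$ for balls and cylinders by neck-stretching.
\item Zhou \cite{zhou} constructed a Viterbo transfer map for non-exact Lagrangians in actions below $A_{\min}(L)$. He deduced that $A_{\min}$ is uniformly bounded on the aspherical Lagrangians in a domain with a semi-dilation.
\item Pereira \cite{per} bounded $C^{\mathrm{CM}}$ by the Gutt--Hutchings capacities using curves with tangency constraints. This proved Conjecture \ref{conj} in dimension $4$, and in all dimensions conditionally on a virtual perturbation scheme.
\item Faisal--Li \cite{fl} proved Theorem \ref{main} below, and with it Conjecture \ref{conj}. Using Kuranishi structures and a de Rham chain model of the free loop space, they build an $L_\infty$-structure on the string homology of $L$ and deform it by holomorphic discs.
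\item Cant \cite{cant} obtained a related asymptotic bound for Reeb chords from exact embeddings, without passing through the Lagrangian capacity.
\end{itemize}

The purpose of this paper is to prove the theorem of Faisal--Li using only Floer cylinders in exact symplectic manifolds.

\subsection{Summary of results}

We assume $c_1(X)=0$, use real coefficients, and consider only contractible orbits. The $S^1$-equivariant symplectic cochain complex is
\[
\SC^*_{S^1}(X)=\SC^*(X)\otimes\R(\!(u)\!)/u\R[\![u]\!],\qquad
\partial^{S^1}=\delta_0+u\delta_1+u^2\delta_2+\cdots,\qquad|u|=2.
\]
If $\tau>0$ is not the period of a closed Reeb orbit on $\partial X$, the part of action at most $\tau$ is computed by the equivariant Floer complex of a convex Hamiltonian of slope $\tau$ (see Section \ref{section:floer}). We write $F^{\leq\tau}\SC^*_{S^1}(X)$ for any such complex, and $e_X$ for the cocycle representing the unit. As in \cite{fl}, the Gutt--Hutchings capacities \cite{gh} are
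\[
C_d^\GH(X):=\inf\{\tau\mid e_X\otimes u^{-d+1}\text{ is exact in }F^{\leq\tau}\SC^*_{S^1}(X)\}.
\]

\begin{theorem}[\cite{fl}, Theorem 10]\label{main}
Every Liouville domain $(X,\lambda)$ with $c_1(X)=0$ satisfies
\[
C^{\mathrm{AL}}(X)\leq\inf_{d\in\mathbb{N}}\frac{C_d^\GH(X)}{d}.
\]
\end{theorem}

\begin{corollary}[\cite{fl}, Corollary 12]\label{toric}
If $X\subset\mathbb{C}^n$ is a convex or concave toric domain in the sense of \cite{gh}, then $C^{\mathrm{CM}}(X)$ and $C^{\mathrm{AL}}(X)$ both equal the diagonal of $X$. Conjecture \ref{conj} is the case of an ellipsoid.
\end{corollary}

We deduce Theorem \ref{main} from the following statement, in which $L$ need not be aspherical.

\begin{theorem}\label{filtration}
Let $X$ be a Liouville domain with $c_1(X)=0$, let $L\subset X$ be a closed connected oriented Lagrangian submanifold, and let $d\in\mathbb{N}$. Suppose that $0<\tau<d\,A_{\min}(L)$ and that $\tau$ is not a Reeb period. Then there are complexes of $\R[u]$-modules $C_1\subset\cdots\subset C_d$ and a $u$-linear chain map $\Phi:F^{\leq\tau}\SC^*_{S^1}(X)\to C_d$ such that
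\begin{itemize}
\item[(i)] $\Phi(e_X\otimes u^{-d+1})$ lies in $C_1$;
\item[(ii)] $u$ acts as zero on $H^*(C_{i+1}/C_i)$ for $1\leq i<d$;
\item[(iii)] for some $B>0$, there is a chain map $C_1\to F^{\leq B}\SC^*_{S^1}(D^*L)$ which sends $\Phi(e_X\otimes1)$ to $\pm e_{D^*L}\otimes1$.
\end{itemize}
\end{theorem}

The $C_i$ come from a Hamiltonian with a narrow well along $L$, whose action range we cut into $d$ windows, each shorter than $A_{\min}(L)$. A Floer cylinder within one window has too little energy to leave a Weinstein neighborhood of $L$ (Lemma \ref{confine}). In every window but the first, the class $[\lambda|_L]$ is non-zero on all orbits, and this forces $u$ to vanish (Lemma \ref{vanish}). Thus each power of $u$ costs a whole window, which accounts for the factor $d$.

The ingredients have known sources. The shape of the Hamiltonian is that of Viterbo's transfer map \cite{v99}, and the case $d=1$ is essentially Zhou's truncated transfer (\cite{zhou}, Section 3). Lemma \ref{confine} is a quantitative form of the integrated maximum principle of Abouzaid--Seidel \cite{as}, which Zhou applied in the same setting. Seidel \cite{sei} observed that a closed $1$-form with non-zero period makes $u$ act trivially on equivariant Floer cohomology; Lemma \ref{vanish} is a version for a form defined only near $L$. The use of $u$ to separate action levels is the Lusternik--Schnirelmann method of Ekeland--Hofer \cite{eh} and Ginzburg--G\"urel \cite{gg}. What we add is that $u$ vanishes on entire windows of length almost $A_{\min}(L)$, and that this gives the sharp bound for every $d$.

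The proof of Theorem \ref{main} quotes only the standard construction of equivariant Floer complexes and the non-equivariant form of Viterbo's theorem on cotangent bundles. It produces no holomorphic discs, and we do not reprove the results of \cite{fl} on Lagrangian width or on the boundary rigidity of extremal Lagrangians.

Section \ref{section:bound} derives Theorem \ref{main} from Theorem \ref{filtration}, and Section \ref{section:toric} treats Corollary \ref{toric}. Section \ref{section:floer} recalls the Floer theory that we need. Theorem \ref{filtration} is proved in Section \ref{section:proof}.

\section{Bounding the minimal symplectic area}\label{section:bound}

Asphericity enters only through the following well-known fact (cf. \cite{zhou}, Section 2.3).

\begin{lemma}\label{aspherical}
If $L$ is a closed oriented aspherical Spin manifold, then $C_1^\GH(D^*L)=\infty$.
\end{lemma}

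\begin{proof}
Let $\mathcal{L}_0L$ be the space of contractible loops in $L$. For a closed oriented Spin manifold, Viterbo's theorem (see \cite{abo}) identifies the canonical map $H^*(D^*L)\to\SH^*(D^*L)$ with the map $H_{n-*}(L)\to H_{n-*}(\mathcal{L}_0L)$ induced by the constant loops. This is an isomorphism, because asphericity makes the fiber of the evaluation map $\mathcal{L}_0L\to L$ weakly contractible.

The canonical map extends to a $u$-linear chain map of equivariant complexes, where the Morse complex of $D^*L$ has $\delta_k=0$ for $k\geq1$. Filtering by powers of $u^{-1}$ and applying the five lemma, we see that
\[
H^*(D^*L)\otimes\R(\!(u)\!)/u\R[\![u]\!]\longrightarrow\SH^*_{S^1}(D^*L)
\]
is an isomorphism too. Hence $e_{D^*L}\otimes1$ is not exact at any slope.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, assuming Theorem \ref{filtration}]
Let $L\subset X$ be a closed oriented aspherical Spin Lagrangian, which we may take to be connected. Suppose that $C_d^\GH(X)<d\,A_{\min}(L)$. Apply Theorem \ref{filtration} with some $\tau$ strictly between these two numbers. The cochain $\xi:=\Phi(e_X\otimes u^{-d+1})$ lies in $C_1$ by (i), and it is exact in $C_d$ because $\tau>C_d^\GH(X)$.

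We claim that if $\zeta\in C_i$ is exact in $C_{i+1}$, then $u\zeta$ is exact in $C_i$. Indeed, write $\zeta=\partial^{S^1}y$ with $y\in C_{i+1}$. Then $y$ is a cocycle in $C_{i+1}/C_i$, so (ii) gives $uy=\partial^{S^1}z+y'$ with $z\in C_{i+1}$ and $y'\in C_i$. Therefore $u\zeta=\partial^{S^1}y'$.

Applying the claim $d-1$ times shows that $u^{d-1}\xi=\Phi(e_X\otimes1)$ is exact in $C_1$. By (iii), $C_1^\GH(D^*L)\leq B$, which contradicts Lemma \ref{aspherical}.
\end{proof}

\begin{remark}
The argument proves $d\,A_{\min}(L)\leq C_d^\GH(X)$ for every closed connected oriented Lagrangian with $C_1^\GH(D^*L)=\infty$. For tori this condition can be checked without Viterbo's theorem, since a flat metric has no contractible closed geodesics.
\end{remark}

\section{Proof of the Corollary}\label{section:toric}

The deduction is the same as in \cite{fl}.

\begin{proof}[Proof of Corollary \ref{toric}]
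The diagonal of $X$ is the largest $\kappa$ for which $X$ contains the torus $\{\pi|z_1|^2=\cdots=\pi|z_n|^2=\kappa\}$. This torus has minimal area $\kappa$, so $\kappa\leq C^{\mathrm{CM}}(X)\leq C^{\mathrm{AL}}(X)$.

Convexity or concavity gives $X\subset N(\kappa):=\{\min_i\pi|z_i|^2\leq\kappa\}$. Given $\kappa'>\kappa$, choose a smooth star-shaped domain $X'$ with $X\subset X'\subset N(\kappa')$. Both $X$ and $X'$ are contractible, so a Lagrangian in $X$ has the same minimal area in either. By \cite{gh}, Lemma 1.19, we have $C_d^\GH(X')\leq\kappa'(d+n-1)$. Theorem \ref{main} now gives $C^{\mathrm{AL}}(X)\leq\kappa'$, and we let $\kappa'\to\kappa$.
\end{proof}

\section{Floer complexes in action windows}\label{section:floer}

This section fixes conventions and lists the standard facts used below. See \cite{bo}, \cite{gan} and \cite{gh} for equivariant Floer complexes, and \cite{bps}, \cite{gg} for action windows.

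Let $W$ be $X$ or $D^*L$, with completion $\widehat W$, and let $S^1=\R/\mathbb{Z}$. We define $X_H$ by $\omega(\cdot,X_H)=dH$, and the action of a $1$-periodic orbit by
\[
\A_H(x)=\int_x\lambda-\int_{S^1}H_t(x(t))\,dt.
\]
All operations count solutions $v:\R\times S^1\to\widehat W$ of equations
\begin{equation}\label{eq:floer}
\partial_sv+J_{s,t}\left(\partial_tv-X_{H_{s,t}}\right)=0,
\end{equation}
with input $x_+$ at $s=+\infty$ and output $x_-$ at $s=-\infty$. Here $J_{s,t}$ is $\omega$-compatible and of contact type at infinity. Since $\omega$ is exact there is no bubbling, and generic data are regular. The energy of a solution is
\begin{equation}\label{eq:energy}
E(v)=\int|\partial_sv|^2\,ds\,dt=\A(x_+)-\A(x_-)+\int(\partial_sH_{s,t})(v)\,ds\,dt.
\end{equation}

\paragraph{(F1) The operations.}
The differential $\delta_0$ counts rigid solutions, up to translation, for $s$-independent data $(H_t,J_t)$. The BV operator $\delta_1$ counts rigid pairs $(\vartheta,v)$ for a family of data indexed by $\vartheta\in S^1$. These data equal $(H_t,J_t)$ for $s\ll0$ and $(H_{t+\vartheta},J_{t+\vartheta})$ for $s\gg0$, and the limits of $v$ are $x_-(t)$ and $x_+(t+\vartheta)$. We take the data at $\vartheta=0$ to be independent of $s$. For $k\geq2$, the operation $\delta_k$ has degree $1-2k$ and is defined in the same way by a $(2k-1)$-dimensional family.

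\paragraph{(F2) Windows.}
By a \emph{model} we mean an autonomous Hamiltonian $H^0$ which at infinity is an affine function of the radial coordinate, with a slope $\geq0$ that is not a Reeb period. A number is \emph{regular} for $H^0$ if it is not the action of an orbit. The regular numbers form an open dense set.

Let $b<b'$ be regular, and let $V$ be an open set containing the orbits with action in $(b,b')$. Let $H=H^0+P$, where $P$ is a $C^2$-small time-dependent function, compactly supported in $V$, which makes the orbits in this window non-degenerate. As $H^0$ is invariant under shifts of $t$, all the Hamiltonians in (F1) can be chosen to be small perturbations of $H^0$ supported in $V$. The last term of \eqref{eq:energy} then tends to zero with $P$:
\begin{equation}\label{eq:small}
0\leq E(v)\leq\A(x_+)-\A(x_-)+o(1).
\end{equation}
One error term serves for all $\delta_k$, because the degrees of the orbits stay bounded as $P\to0$, so that only boundedly many $k$ contribute.

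For small $P$, the orbits with action in $(b,b')$ therefore generate an equivariant complex $\CF_{S^1}^{(b,b')}(H)$. Orbits outside the window never occur in a breaking and may be degenerate. For transversality it suffices to vary the data in $V$. If $b<b'<b''$ are regular, then $\CF_{S^1}^{(b,b')}(H)$ is a subcomplex of $\CF_{S^1}^{(b,b'')}(H)$ with quotient $\CF_{S^1}^{(b',b'')}(H)$.

\paragraph{(F3) Continuation.}
Suppose that $H\leq H'$, that the same inequality holds for their models, and that $b,b'$ are regular for both models. There is a $u$-linear chain map
\[
\Phi=\Phi_0+u\Phi_1+\cdots:\CF_{S^1}^{(b,b')}(H)\to\CF_{S^1}^{(b,b')}(H').
\]
The solutions that it counts satisfy \eqref{eq:small}. The term $\Phi_0$ is the usual continuation map of a homotopy with $\partial_sH_{s,t}\leq0$, so for $\Phi_0$ the estimate holds with no error term.

\paragraph{(F4) The unit.}
Consider a model which vanishes up to some radial level, and beyond it is an increasing convex function of the radial coordinate with final slope $\tau$. A \emph{convex Hamiltonian of slope $\tau$} is a small non-degenerate perturbation $K$ of it which, near the zero set of the model, is an autonomous Morse function increasing outwards at the boundary. Its non-constant orbits have positive action. Its constant orbits have action $-K$ and span the Morse cochain complex of $W$, and $e_W$ is the sum of the local minima. The equivariant Floer complex of $K$ is $F^{\leq\tau}\SC^*_{S^1}(W)$. Its cohomology and the classes of $e_W\otimes u^{-j}$ depend only on $\tau$, and these classes are preserved when the slope is increased.

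\section{Proof of Theorem \ref{filtration}}\label{section:proof}

\subsection{Defining the Hamiltonians}

Choose positive real numbers $a$, $c$ and $\varepsilon$ with
\begin{equation}\label{eq:constants}
\frac{\tau}{d}<c<(1-2\varepsilon)a,\qquad a\leq A_{\min}(L).
\end{equation}
Let $K^0$ be a model of slope $\tau$ as in (F4) which vanishes on a neighborhood of $X$ in $\widehat X$. We let it reach its final slope so close to $\partial X$ that all its actions lie in $[0,dc)$.

Choose a Weinstein neighborhood $U\subset\widehat X$ of $L$ on which $K^0$ vanishes; this is possible even if $L$ meets $\partial X$. After scaling a metric on $L$, we have $U=D^*L=\{r\leq1\}$, where $r$ is the norm of a covector. Put $V=\{r<\varepsilon\}$. Off the zero section, $\lambda_\can=r\alpha$ for the contact form $\alpha$ of the unit cosphere bundle. The form
\[
\beta:=\lambda|_U-\lambda_\can
\]
is closed. Its periods on the loops in $U$ that are contractible in $\widehat X$ form a subgroup $\Gamma\subset\R$. Such a loop is homotopic in $U$ to the boundary of a disc in $(X,L)$, and its period is the area of that disc. Hence
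\begin{equation}\label{eq:gap}
\Gamma\cap(-a,a)=\{0\}.
\end{equation}

Fix $B>4(d+1)c/\varepsilon$ which is not the length of a closed geodesic, and then $\eta>0$ with $2\eta B<c$. Choose a smooth non-decreasing function $h:[0,\infty)\to[0,\infty)$ such that
\begin{itemize}
\item $h^{-1}(0)=[0,\eta]$, and $h=(d+1)c$ on $[\varepsilon/2,\infty)$;
\item $h$ is convex on $[0,2\eta]$, affine of slope $B$ near $2\eta$, and concave on $[2\eta,\infty)$.
\end{itemize}
Since $(rh'-h)'=rh''$, the function $rh'-h$ is largest at $2\eta$. So
\begin{equation}\label{eq:profile}
rh'(r)-h(r)\leq2\eta B<c.
\end{equation}
Let $g\geq h$ be the convex function which equals $h$ on $[0,2\eta]$ and is affine afterwards. The actions of the model $g(r)$ on $(T^*L,\lambda_\can)$ lie in $[0,c)$.

Extend $h(r)$ from $U$ to $\widehat X$ by the constant $(d+1)c$, and set
\[
H^0:=K^0+h(r).
\]
The orbits of $H^0$ outside $\{r<\varepsilon/2\}$ have action less than $dc-(d+1)c=-c$. By \eqref{eq:constants}, we can choose numbers $b_0<\cdots<b_d$, regular for $H^0$ and with $b_i$ close to $ic$, such that
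\begin{equation}\label{eq:windows}
-c<b_0<0,\qquad b_i\geq ic\quad\text{and}\quad b_i-b_{i-1}<(1-2\varepsilon)a\quad(1\leq i\leq d).
\end{equation}
They are also regular for the model $h(r)$ on $T^*L$, since $\beta$ has zero period on contractible loops in $U$.

We now perturb the four models, setting
\[
K=K^0+P',\quad H=H^0+P\quad\text{on }\widehat X,\qquad
H^L=h(r)+P,\quad G=g(r)+P\quad\text{on }T^*L.
\]
Here $P,P'\geq0$ are small, and $P$ is supported in $V$. On a fixed small neighborhood $Z$ of $\{r\leq\eta\}$, both equal the same small positive multiple of $r^2+\varphi$, where $\varphi$ is a Morse function on $L$ with a single local minimum $m$, and $\varphi(m)=0$. Away from $Z$ we choose them so that the orbits of $H$ with action in $(b_0,b_d)$ are non-degenerate, and so that $K$ and $G$ are convex Hamiltonians as in (F4), positive except at $m$.

Since $h(r)$ has a positive lower bound outside $Z$, small perturbations satisfy
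\begin{equation}\label{eq:order}
K\leq H,\qquad H^L\leq G,\qquad K=H=H^L=G\ \text{ near }m.
\end{equation}
Every orbit $x$ of $H$ with action in $(b_0,b_d)$ lies in $V$. There $\lambda_\can(X_H)-H=rh'-h+o(1)$, so \eqref{eq:profile} gives
\begin{equation}\label{eq:period}
\A_H(x)<c+\int_x\beta.
\end{equation}

Choose the data for the operations $\delta_k$ of $H$ as in (F2). On the shell $\{\varepsilon\leq r\leq1\}$, we take all almost complex structures equal to a fixed compatible $J$ of contact type, meaning that $dr\circ J=-\lambda_\can$. Define
\[
C_i:=\CF_{S^1}^{(b_0,b_i)}(H),\qquad1\leq i\leq d.
\]
All actions of $K$ lie in $(b_0,b_d)$, so (F3) provides the map $\Phi:F^{\leq\tau}\SC^*_{S^1}(X)\to C_d$.

\subsection{Confining the Floer cylinders}

\begin{lemma}\label{confine}
Let $v$ be a solution, of any index, of one of the equations defining the operations $\delta_k$ of $H$. If the actions of its two limits lie in the same window $(b_{i-1},b_i)$, then its image lies in $\{r\leq\varepsilon\}$.
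\end{lemma}

\begin{proof}
By \eqref{eq:small} and \eqref{eq:windows}, we have $E(v)<(1-2\varepsilon)a$ once the perturbations are small. We compare $E(v)$ with the energy that remains when $V$ is collapsed onto $L$.

Choose a smooth function $f$ on $[0,1]$ with $f=0$ on $[0,\varepsilon]$, with $f(r)=r$ near $1$, and with
\[
0<f(r)\leq r,\qquad0<f'(r)\leq\frac{1}{1-2\varepsilon}\qquad\text{for }\varepsilon<r\leq1.
\]
Let $\lambda'$ be the smooth $1$-form equal to $\beta+f(r)\alpha$ on $U$ and to $\lambda$ outside $U$. Put
\[
\Theta:=d\lambda'(\partial_sv,\partial_tv)-dK^0(\partial_sv).
\]
Where $v$ lies in $\{r\leq\varepsilon\}$, we have $\Theta=0$. Outside $U$ the Hamiltonian is $K^0$ plus a constant, so $\Theta=|\partial_sv|^2$ by \eqref{eq:floer}. In the shell the Hamiltonian is constant, so $\partial_tv=J\partial_sv$. As $J$ is of contact type, both $Q_1=(dr\wedge\alpha)(\partial_sv,J\partial_sv)$ and $Q_2=d\alpha(\partial_sv,J\partial_sv)$ are non-negative there, and
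\[
|\partial_sv|^2=Q_1+rQ_2,\qquad\Theta=f'(r)Q_1+f(r)Q_2.
\]
Thus $0\leq\Theta\leq|\partial_sv|^2/(1-2\varepsilon)$ everywhere. Moreover, at points mapped outside $\{r\leq\varepsilon\}$, the function $\Theta$ vanishes only if $\partial_sv$ does.

Both limits of $v$ lie in $V$, where $\lambda'=\beta$ and $K^0=0$. Stokes' theorem gives
\[
0\leq\int\Theta\,ds\,dt=\int_{x_+}\beta-\int_{x_-}\beta\leq\frac{E(v)}{1-2\varepsilon}<a.
\]
The difference of periods belongs to $\Gamma$, so it is zero by \eqref{eq:gap}. Hence $\Theta\equiv0$, and $\partial_sv=0$ wherever $v$ is outside $\{r\leq\varepsilon\}$. Each path $s\mapsto v(s,t)$ starts in $V$, so it never leaves $\{r\leq\varepsilon\}$.
\end{proof}

\subsection{The action of $u$ on a window}

\begin{lemma}\label{vanish}
For $1\leq i<d$, the variable $u$ acts as zero on the cohomology of $\CF_{S^1}^{(b_i,b_{i+1})}(H)$.
\end{lemma}

\begin{proof}
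By Lemma \ref{confine}, all solutions between the generators lie in $U$, where $\beta$ is defined and closed. The complex therefore splits according to the period $p=\int_x\beta$. Since $b_i\geq c$, \eqref{eq:period} shows that $p>0$. We work in one summand.

We assign weights to the solutions in (F1). The weight of a solution $v$ for $\delta_0$ is the integral of $\beta$ along $s\mapsto v(s,0)$. For $\delta_1$, cut the parameter circle open, so that $\vartheta\in[0,1]$. The weight of $(\vartheta,v)$ is the integral of $\beta$ along
\[
s\mapsto v\bigl(s,-\vartheta\chi(s)\bigr),
\]
where $\chi$ is a fixed smooth function equal to $0$ for $s\ll0$ and to $1$ for $s\gg0$. In both cases the path runs in $U$ from $x_-(0)$ to $x_+(0)$. As $\beta$ is closed, the weight is locally constant on each moduli space and additive under breaking.

Define $\iota_0$ and $\iota_1$ by the same counts as $\delta_0$ and $\delta_1$, with the sign of each solution multiplied by its weight. The weighted count of the boundary points of a compactified $1$-dimensional moduli space is zero. For the two types of moduli spaces, this says
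\begin{equation}\label{eq:cartan}
\delta_0\iota_0+\iota_0\delta_0=0,\qquad
\iota_0\delta_1+\delta_1\iota_0+\delta_0\iota_1+\iota_1\delta_0=\pm p\cdot\mathrm{id}.
\end{equation}
The left-hand sides count the broken solutions. The term $\pm p\cdot\mathrm{id}$ counts the boundary points with $\vartheta\in\{0,1\}$. At these parameters the data are independent of $s$, so the solutions of index $0$ are the trivial cylinders $v(s,t)=x(t)$. Each occurs at $\vartheta=0$ with weight $0$, and with the opposite sign at $\vartheta=1$ with weight $-\int_x\beta=-p$.

By \eqref{eq:cartan}, $\iota_0$ acts on the cohomology of $\delta_0$, and there $\iota_0\delta_1+\delta_1\iota_0=\pm p\neq0$. It follows that
\begin{equation}\label{eq:acyclic}
\ker\delta_1=\operatorname{im}\delta_1\quad\text{on the cohomology of }\delta_0.
\end{equation}

Now let $y=\sum_{j=0}^ky_j\otimes u^{-j}$ be an equivariant cocycle with $k\geq1$. The coefficients of $u^{-k}$ and $u^{-k+1}$ in $\partial^{S^1}y=0$ give $\delta_0y_k=0$ and $\delta_1y_k=-\delta_0y_{k-1}$. By \eqref{eq:acyclic}, we can write $y_k=\delta_1z'+\delta_0z$ with $\delta_0z'=0$. Then
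\[
y-\partial^{S^1}\left(z'\otimes u^{-k-1}+z\otimes u^{-k}\right)
\]
involves only $1,u^{-1},\dots,u^{-k+1}$. By induction, every class has a representative of the form $y_0\otimes1$, which is annihilated by $u$.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{filtration}]
The orbits in $e_X$ have action at most $0$, and $b_1\geq c>0$. So (i) follows from \eqref{eq:small}. Since $C_{i+1}/C_i=\CF_{S^1}^{(b_i,b_{i+1})}(H)$, property (ii) is Lemma \ref{vanish}.

It remains to prove (iii). By Lemma \ref{confine}, the complex $C_1$ splits according to the free homotopy classes of the orbits in $U$. The summand of the orbits that are contractible in $U$ is $\CF_{S^1}^{(b_0,b_1)}(H^L)$, formed in $T^*L$ with the same data on $U$ and with $J$ of contact type outside $U$. Indeed, the generators agree because $\beta$ has zero period on them. The solutions agree because on both sides they stay in $\{r\leq\varepsilon\}$, by Lemma \ref{confine} in $\widehat X$ and by the maximum principle in $T^*L$. Degrees and signs agree because they can be computed with capping discs in $U$.

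Let $\Pi$ be the projection of $C_1$ onto this summand. All actions of $G$ lie in $(b_0,b_1)$, so \eqref{eq:order} and (F3) give a continuation map
\[
\Psi:\CF_{S^1}^{(b_0,b_1)}(H^L)\to\CF_{S^1}^{(b_0,b_1)}(G)=F^{\leq B}\SC^*_{S^1}(D^*L).
\]
Since $u$ annihilates cochains of the form $x\otimes1$, the chain map $\Psi\Pi$ sends $\Phi(e_X\otimes1)$ to $\Psi_0\Pi\Phi_0(e_X)\otimes1$.

As $K$ is positive except at $m$, the cochain $e_X$ has the form
\begin{equation}\label{eq:leading}
\pm m+(\text{a combination of orbits of negative action}).
\end{equation}
The projection $\Pi$ preserves this form, and so do $\Phi_0$ and $\Psi_0$. Indeed, they do not increase the action. By \eqref{eq:energy}, a solution with input $m$ and output of action $\geq0$ has zero energy, so it is the constant map to $m$. By \eqref{eq:order}, the homotopies are independent of $s$ near $m$, so this constant map is a solution of index $0$. It is regular, because the linearized energy identity shows that its linearized operator has no kernel. Hence it contributes $\pm m$.

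Thus $\Psi_0\Pi\Phi_0(e_X)$ has degree $0$ and is of the form \eqref{eq:leading}. The orbits of $G$ with action at most $0$ are the critical points of $\varphi$, graded by Morse index, and the only one of degree $0$ is $m=e_{D^*L}$. Therefore $\Psi_0\Pi\Phi_0(e_X)=\pm e_{D^*L}$, which proves (iii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{abo} M. Abouzaid, \textit{Symplectic cohomology and Viterbo's theorem}, in: Free loop spaces in geometry and topology, IRMA Lect. Math. Theor. Phys. 24, Eur. Math. Soc., 2015.

\bibitem{as} M. Abouzaid and P. Seidel, \textit{An open string analogue of Viterbo functoriality}, Geom. Topol. 14 (2010).

\bibitem{bps} P. Biran, L. Polterovich and D. Salamon, \textit{Propagation in Hamiltonian dynamics and relative symplectic homology}, Duke Math. J. 119 (2003).

\bibitem{bo} F. Bourgeois and A. Oancea, \textit{$S^1$-equivariant symplectic homology and linearized contact homology}, Int. Math. Res. Not. (2017).

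\bibitem{cant} D. Cant, \textit{The strong Arnol'd chord conjecture for the boundary of a uniformly convex domain in $\R^4$}, arXiv:2606.23663.

\bibitem{cm} K. Cieliebak and K. Mohnke, \textit{Punctured holomorphic curves and Lagrangian embeddings}, Invent. Math. 212 (2018).

\bibitem{eh} I. Ekeland and H. Hofer, \textit{Symplectic topology and Hamiltonian dynamics II}, Math. Z. 203 (1990).

\bibitem{fl} S. Faisal and Y. Li, \textit{Lagrangian capacity and chain level string topology}, arXiv:2606.20051.

\bibitem{gan} S. Ganatra, \textit{Cyclic homology, $S^1$-equivariant Floer cohomology, and Calabi--Yau structures}, Geom. Topol. 27 (2023).

\bibitem{gg} V. Ginzburg and B. G\"urel, \textit{Lusternik--Schnirelmann theory and closed Reeb orbits}, Math. Z. 295 (2020).

\bibitem{gh} J. Gutt and M. Hutchings, \textit{Symplectic capacities from positive $S^1$-equivariant symplectic homology}, Algebr. Geom. Topol. 18 (2018).

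\bibitem{per} M. Pereira, \textit{Equivariant symplectic homology, linearized contact homology and the Lagrangian capacity}, PhD thesis, arXiv:2205.13381.

\bibitem{sei} P. Seidel, \textit{Connections on equivariant Hamiltonian Floer cohomology}, Comment. Math. Helv. 93 (2018).

\bibitem{v90} C. Viterbo, \textit{Plongements lagrangiens et capacit\'es symplectiques de tores dans $\R^{2n}$}, C. R. Acad. Sci. Paris S\'er. I Math. 311 (1990).

\bibitem{v99} C. Viterbo, \textit{Functors and computations in Floer homology with applications I}, Geom. Funct. Anal. 9 (1999).

\bibitem{zhou} Z. Zhou, \textit{On the minimal symplectic area of Lagrangians}, arXiv:2012.03134.

\end{thebibliography}

\end{document}
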